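\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{On ghost-free interactions of massive spin 2 fields\\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\cB{{\cal B}}
\def\cL{{\cal L}}
\def\cP{{\cal P}}
\def\cR{{\cal R}}
\def\cZ{{\cal Z}}
\def\RR{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\maketitle

\begin{abstract}
We consider frame-like (Chern--Simons-like) Lagrangians for the
graviton and any finite number of massive spin 2 modes in three
dimensions, assuming neither parity nor Einstein--Cartan kinetic
terms. We prove that such a model keeps all the constraints of its
free limit, to all orders in the fields, if and only if its cubic
couplings obey one explicit set of quadratic relations. From these
relations we obtain all ghost-free models with Einstein--Cartan
kinetic terms, and two new families. The first describes an $O(N)$
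multiplet of massive spin 2 fields interacting with gravity and one
massive singlet. All its fields have physical signs, and its kinetic
interactions are not those of multigravity. The second realizes any
non-degenerate unitary spectrum of masses and helicities in $AdS_3$
together with any two positive central charges.
\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section*{Introduction}

A generic interaction of massive spin 2 fields destroys some of the
constraints of the free theory and releases the Boulware--Deser ghost
\cite{BD72}. In three dimensions Zinoviev \cite{Zin12} approached this
problem constructively. He found cubic vertices for one massless and
one massive field and, at the next order, one solution
$4\sigma\kappa_0{}^2+\kappa_3{}^2=0$ for their coupling constants. In
this solution the massless graviton has the wrong sign, as in New
massive gravity \cite{BHT09}. The general question behind that work is
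which cubic couplings, for any number of fields, give a consistent
theory to all orders.

Many examples have appeared since. They include Zwei-Dreibein gravity
\cite{ZDG,BDP13}, Minimal massive gravity \cite{MMG} and various
extensions \cite{ABM14a,OPZ19,DOS26,CDHR26}. All of them belong to the
Chern--Simons-like class, whose Hamiltonian formalism was developed in
\cite{HRTZ12,BHMRT14}. There the secondary constraints are found model
by model, by recognizing an invertible frame in the integrability
conditions, and the count of degrees of freedom needs further
assumptions which are checked in each example. In $AdS_3$ it remains
hard to combine bulk unitarity with positive central charges. This was
achieved for particular spectra \cite{ZDG,MMG,OPZ19,ABM14b}, but it
fails for the models with two and three modes recently studied in
\cite{CDHR26}.

The known classification results fix the kinetic terms to be those of
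Einstein and Cartan. Trees of pairwise interactions were selected in
$d=3$ in \cite{ABM14b}. In $d=4$ Flinckman and Hassan \cite{FH26}
derived a necessary condition on the potentials of \cite{HR12}. It
singles out the determinant interaction of \cite{HSM18} among
irreducible ones, and it is satisfied by trees of such blocks. For
other kinetic terms there are no-go results \cite{RMT15,RMOT14}. In
particular, it was shown in \cite{RMOT14}, working in $d=3$, that a
$U(1)$ symmetry acting on finitely many spin 2 fields is incompatible
with Einstein--Hilbert kinetic terms, and that a single charged spin 2
field coupled to gravity has a ghost.

In this paper we give a necessary and sufficient condition for the
whole Chern--Simons-like class, near any maximally symmetric vacuum
without critical or partially massless modes. The cubic couplings
define a commutative algebra. The model turns out to be ghost-free
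exactly when the rank of the associator of this algebra equals the
number of massive modes. Among the solutions there are theories with a
continuous global symmetry: one neutral massive field is enough to
remove the obstruction just mentioned.

The paper is organized as follows. Section 1 fixes notation and recalls
the massless case. Section 2 treats the massive case: free fields in
Subsection 2.1, cubic vertices in Subsection 2.2 and the exact
criterion in Subsection 2.3. In Section 3 we apply the criterion to
bigravity, multigravity, $O(N)$ multiplets and arbitrary spectra.
Appendix A completes the Dirac analysis, and Appendix B shows that the
new kinetic interactions cannot be redefined away.

\section{Massless case}

The material of this section is known. We put it in the form needed
later.

\subsection{Frame-like Lagrangians}

We use signature $(+,-,-)$ and write contractions with $\eta_{ab}$ and
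$\varepsilon_{abc}$ as dot and cross products, so that
\begin{equation}
(v_1\times v_2)\cdot(v_3\times v_4)=(v_1\cdot v_3)(v_2\cdot v_4)
-(v_1\cdot v_4)(v_2\cdot v_3). \label{vec}
\end{equation}
Wedge products of forms are implicit. The general Chern--Simons-like
Lagrangian \cite{BHMRT14} for $n$ Lorentz vector valued one-forms is
\begin{equation}
\cL=\frac12\,g_{AB}\,a^A\cdot da^B
+\frac16\,f_{ABC}\,a^A\cdot a^B\times a^C , \label{lag}
\end{equation}
where $g$ and $f$ are constant symmetric tensors and $g$ is invertible.

We regard $g$ as a scalar product $\la\,,\ra$ on an $n$-dimensional
real space $\cB$, and define a commutative product on $\cB$ by
$\la xy,z\ra=f(x,y,z)$. We require local Lorentz invariance, with one
of the fields a connection and the others tensors. This means that
$\cB$ has a unit $1$. All fields combine into a single one-form $a$
with values in $\cB\otimes\RR^{1,2}$. For $X=x\otimes v$ and
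$Y=y\otimes w$ we put
$$
\la X,Y\ra=\la x,y\ra\,v\cdot w,\qquad [X,Y]=xy\otimes(v\times w),
\qquad X\wedge Y=(v\cdot w)\,x\wedge y\in\Lambda^2\cB ,
$$
and extend these by bilinearity. The field equations are
\begin{equation}
F_{\mu\nu}=\partial_\mu a_\nu-\partial_\nu a_\mu+[a_\mu,a_\nu]=0 .
\label{eom}
\end{equation}

\subsection{Gauge invariance}

Under $\delta a_\mu=D_\mu\xi=\partial_\mu\xi+[a_\mu,\xi]$ the
Lagrangian density changes, up to a divergence, by
$-\Phi(\xi,a_0,a_1,a_2)$. Here $\Phi$ is the totally antisymmetric form
$$
\Phi(X_1,X_2,X_3,X_4)=\la[[X_1,X_2],X_3]+[[X_2,X_3],X_1]
+[[X_3,X_1],X_2],X_4\ra .
$$
Let $L_x$ denote multiplication by $x$, and introduce the associator
\begin{equation}
\cR(x,y;z,w)=\la[L_x,L_y]z,w\ra=\la yz,xw\ra-\la xz,yw\ra .
\label{assoc}
\end{equation}
It is a symmetric bilinear form on $\Lambda^2\cB$, and it vanishes when
any argument is $1$. By its rank we mean the rank of this bilinear
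form. Using (\ref{vec}) we find
\begin{equation}
\Phi=\cR(X_1\wedge X_2,X_3\wedge X_4)+\cR(X_1\wedge X_3,X_4\wedge X_2)
+\cR(X_1\wedge X_4,X_2\wedge X_3). \label{phi}
\end{equation}
Thus all $3n$ transformations are symmetries if and only if $\cR=0$,
that is, $\cB$ is associative. This is the familiar condition for a
collection of massless gravitons \cite{Wald87,BDGH00}.

\section{Massive case}

Mass terms make $\cR$ non-zero. In this section we find the condition
that replaces associativity.

\subsection{Free fields}

A maximally symmetric vacuum has the form
$\bar a=1\otimes\bar\omega+u\otimes\bar e$, where $u\in\cB$ is not
proportional to $1$, the frame $\bar e$ is invertible and
$$
\bar\nabla\bar e=d\bar e+\bar\omega\times\bar e=0,\qquad
d\bar\omega+\frac12\,\bar\omega\times\bar\omega
+\frac\lambda2\,\bar e\times\bar e=0 .
$$
The cosmological constant is $-\lambda$. Equations (\ref{eom}) reduce
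to $u^2=\lambda$ (we omit the unit in such formulas). For
$a=\bar a+\chi$ the linearized equations are
$$
\bar\nabla\chi+\bar e\times M\chi=0,\qquad M=L_u .
$$
The subalgebra $\cB_0$ spanned by $1$ and $u$ describes the massless
graviton. Put $U=\cB_0^\perp$ and $r=n-2$.

We call the vacuum {\it regular} if the scalar product is
non-degenerate on $\cB_0$ and both $M$ and $M^2-\lambda$ are invertible
on $U$. This excludes critical and partially massless points, and it is
assumed from now on. The free theory then has $r$ degrees of freedom.
A real eigenvalue $m$ of $M$ on $U$ describes one mode with
Fierz--Pauli mass squared $m^2-\lambda$, and its helicity $\pm2$ is
fixed by the sign of $m$.

We call the vacuum {\it unitary} if $\la x,Mx\ra$ is positive definite
on $U$ and all $m^2>\lambda$. These are the usual no-ghost and
no-tachyon conditions (see e.g.\ \cite{MMG}). Our overall sign is such
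that a physical Einstein--Cartan term has $\la1,u\ra>0$.

The form
$$
Q(x,y)=\cR(u,x;u,y)=\la x,(M^2-\lambda)y\ra
$$
has kernel $\cB_0$. Hence ${\rm rank}\,\cR\ge r$. From (\ref{phi}) we
also obtain
\begin{equation}
\Phi(x\otimes v,\,y\otimes w,\,\bar a_\mu,\bar a_\nu)
=-Q(x,y)\,(v\times w)\cdot(\bar e_\mu\times\bar e_\nu). \label{vac}
\end{equation}

\subsection{Cubic vertices}

Choose a basis $x_s$ in $U$, and let $Q^{st}$ be the inverse of
$Q(x_s,x_t)$. Define $r$ two-forms on $\cB$ and a symmetric form on
$\Lambda^2\cB$ by
\begin{equation}
\theta_s(x,y)=\cR(u,x_s;x,y),\qquad
Z=\cR-Q^{st}\,\theta_s\otimes\theta_t . \label{Z}
\end{equation}
So $Z$ is the Schur complement of the block $u\wedge U$ in $\cR$. It
vanishes when any of its four arguments lies in $\cB_0$, and
\begin{equation}
{\rm rank}\,\cR=r+{\rm rank}\,Z . \label{rank}
\end{equation}

Let us express $Z$ through physical couplings. For a unitary vacuum we
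can take $Mx_i=m_ix_i$ and $\la x_i,x_j\ra=\delta_{ij}/m_i$. The most
general product is then
$$
x_ix_j=\delta_{ij}\,g_i+\sum_s m_s\,c_{ijs}\,x_s .
$$
The totally symmetric $c_{ijk}=\la x_ix_j,x_k\ra$ are the couplings of
three massive modes, and at this stage they are arbitrary. The
gravitational couplings $g_i\in\cB_0$ are fixed by $\la g_i,1\ra=1/m_i$
and $\la g_i,u\ra=1$. If the massless sector is Einstein gravity, with
$\la1,1\ra=0$ and $\la1,u\ra=1/G$, then
$\la g_i,g_j\ra=G(1/m_i+1/m_j)$.

From (\ref{assoc}) we get $\theta_s(x_i,x_j)=(m_j-m_i)c_{ijs}$.
Therefore the equation $Z=0$ reads
\begin{multline}
\la g_i,g_j\ra(\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl})
+\sum_s m_s\,(c_{ils}c_{jks}-c_{iks}c_{jls})\\
=(m_i-m_j)(m_k-m_l)\sum_s\frac{m_s\,c_{ijs}c_{kls}}{m_s{}^2-\lambda}.
\label{rel}
\end{multline}
We now show that $Z=0$ is the complete consistency condition.

\subsection{Beyond linear approximation}

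All considerations are local, and the surfaces of constant time are
spacelike in the vacuum. Up to a divergence the Lagrangian density is
$\la a_2,\dot a_1\ra+\la a_0,\phi\ra$. Thus $a_0$ imposes $3n$ primary
constraints $\phi=F_{12}=0$, and the evolution is $\dot a_i=D_ia_0$.
Smeared with $\xi$, the constraints generate $\delta_\xi a_i=D_i\xi$.
On the surface $\phi=0$ one has
$$
\la\xi',\delta_\xi\phi\ra=\cP(\xi',\xi),\qquad
\cP=\Phi(\,\cdot\,,\cdot\,,a_1,a_2).
$$
So $\cP$ is their matrix of Poisson brackets, and they are conserved
if and only if \cite{BHMRT14}
\begin{equation}
I=\Phi(\,\cdot\,,a_0,a_1,a_2)=0 . \label{int}
\end{equation}
By (\ref{vac}), in the vacuum $\cP$ has rank $2r$ and kernel
\begin{equation}
K_0=(\cB_0\otimes\RR^{1,2})\oplus(U\otimes{\sf n}),\qquad
{\sf n}=\bar e_1\times\bar e_2 . \label{K0}
\end{equation}

\noindent{\bf Secondary constraints.}
Let $\Sigma$ be the set of solutions $(a_0,a_1,a_2)$ of the algebraic
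equation (\ref{int}) in a small neighbourhood of a vacuum value. The
covector $I$ vanishes identically on the six-dimensional space
$$
{\mathfrak g}(a)=(1\otimes\RR^{1,2})\oplus{\rm span}(a_0,a_1,a_2),
$$
which near the vacuum is complementary to $U\otimes\RR^{1,2}$. So
(\ref{int}) amounts to $3r$ equations. If $x_s\otimes h^s_\mu$ is the
$U$ component of $\delta a_\mu$, their linearization is, by
(\ref{vac}),
\begin{equation}
\delta I(y\otimes w)=Q(y,x_s)\sum_{{\rm cycl}(012)}(w\cdot\bar e_0)\,
(h^s_1\cdot\bar e_2-h^s_2\cdot\bar e_1). \label{lin}
\end{equation}
These $3r$ linear forms are independent. Hence $\Sigma$ is an analytic
manifold of dimension $9n-3r$, which we take to be connected. Its
tangent space at the vacuum is defined by the symmetry of the matrices
$h^s_\mu\cdot\bar e_\nu$.

Let $\rho$ be the maximal rank of $\cP$ on $\Sigma$. It is even and at
least $2r$. By analyticity it is attained on an open dense subset. The
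differential of the projection $(a_0,a_1,a_2)\mapsto(a_1,a_2)$,
restricted to $\Sigma$, has kernel $K=\ker\cP$. Near a point of rank
$\rho$ the image of $\Sigma$ is therefore a manifold $\cZ$ of
codimension
\begin{equation}
n_2=6n-\big[(9n-3r)-(3n-\rho)\big]=3r-\rho . \label{n2}
\end{equation}
The $n_2$ equations defining $\cZ$ are the secondary constraints. The
free theory has $r$ of them. We call the model {\it ghost-free} if it
keeps all $r$, that is, if $\rho=2r$.

To compute $\rho$, insert (\ref{Z}) into (\ref{phi}). Write
$\Theta_s(X,Y)=\theta_s(X\wedge Y)$, and let $\Phi_Z$ be (\ref{phi})
with $Z$ in place of $\cR$. Then
\begin{align}
I(X)&=Q^{st}\sum_{{\rm cycl}(012)}\Theta_s(X,a_0)\,\Theta_t(a_1,a_2)
+\Phi_Z(X,a_0,a_1,a_2), \label{I2}\\
\cP(X,Y)&=\cP'(X,Y)+Q^{st}\,\Theta_s(X,Y)\,\Theta_t(a_1,a_2)
+\Phi_Z(X,Y,a_1,a_2), \label{P2}
\end{align}
where
$$
\cP'(X,Y)=Q^{st}\big[\Theta_s(X,a_2)\Theta_t(Y,a_1)
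-\Theta_s(X,a_1)\Theta_t(Y,a_2)\big].
$$
In the vacuum
$\Theta_s(y\otimes w,\bar a_\mu)=-Q(x_s,y)\,w\cdot\bar e_\mu$. So the
$3r$ covectors $\Theta_s(\,\cdot\,,a_\mu)$ are linearly independent
near the vacuum. In particular, $\cP'$ has rank exactly $2r$ there.

\medskip\noindent{\bf Sufficiency.}
Let $Z=0$. By (\ref{I2}) and the independence just noted, (\ref{int})
is equivalent to the covariant constraints
\begin{equation}
\Theta_s(a_\mu,a_\nu)=0 . \label{con}
\end{equation}
Then (\ref{P2}) gives $\cP=\cP'$ on $\Sigma$, so $\rho=2r$. The
secondary constraints are the spatial components of (\ref{con}).

\medskip\noindent{\bf Necessity.}
Let $\rho=2r$. Choose coordinates in which the vectors $\bar e_\mu$ are
orthonormal at the point considered. For arbitrary $z,w\in U$ put
$$
h_0=0,\qquad h_1=z\otimes\bar e_1+w\otimes\bar e_2,\qquad
h_2=w\otimes\bar e_1 .
$$
By (\ref{lin}) this vector is tangent to $\Sigma$. So $\Sigma$ contains
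a curve $a_\mu=\bar a_\mu+\epsilon h_\mu+O(\epsilon^2)$.

The form $\Phi_Z$ vanishes whenever one of its arguments is
$\bar a_\mu$. Along the curve the last term of (\ref{I2}) is therefore
$O(\epsilon^3)$, and $I=0$ gives $\Theta_t(a_\mu,a_\nu)=O(\epsilon^3)$.
Now (\ref{P2}) becomes
$$
\cP=\cP'+\epsilon^2\,\Phi_Z(\,\cdot\,,\cdot\,,h_1,h_2)+O(\epsilon^3).
$$
The kernel of $\cP'$ depends smoothly on $\epsilon$ and equals $K_0$ at
$\epsilon=0$. In a basis adapted to this kernel, $\cP$ has a
$2r\times2r$ block which is invertible at $\epsilon=0$, and its
off-diagonal blocks are $O(\epsilon^2)$. The Schur complement is thus
$$
\epsilon^2\,\Phi_Z(\,\cdot\,,\cdot\,,h_1,h_2)\big|_{K_0}
+O(\epsilon^3),
$$
and it must vanish because ${\rm rank}\,\cP\le2r$.

Take $X=x\otimes\bar e_0$ and $Y=y\otimes\bar e_0$ with $x,y\in U$.
They belong to $K_0$. We have $X\wedge h_i=Y\wedge h_i=0$,
$X\wedge Y=x\wedge y$ and $h_1\wedge h_2=-z\wedge w$. Hence
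$$
0=\Phi_Z(X,Y,h_1,h_2)=-Z(x,y;z,w).
$$
Since $x,y,z,w\in U$ are arbitrary, $Z=0$.

\medskip
Finally, the map $x\wedge y\mapsto[L_x,L_y]$ has the same rank as
$\cR$, and the operators $[L_u,L_z]$ span an $r$-dimensional part of
its image. Together with (\ref{rank}) and the count in Appendix A, this
gives our main result.

\medskip\noindent{\bf Theorem.} {\it
For a model (\ref{lag}) with a regular vacuum and $r$ massive modes the
following statements are equivalent.
\begin{itemize}
\item[(a)] The model is ghost-free.
\item[(b)] ${\rm rank}\,\cR=r$, that is, $Z=0$. For a unitary vacuum
these are the relations (\ref{rel}).
\item[(c)] Every commutator $[L_x,L_y]$ equals $[L_u,L_z]$ for some
$z$.
\end{itemize}
If they hold, the model has exactly $r$ degrees of freedom for all
initial data which are close to the vacuum together with their first
derivatives. If they fail, at least two secondary constraints are lost.
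If they fail and the vacuum is unitary, there are initial data
arbitrarily close to the vacuum around which the model has at least
$r+1$ degrees of freedom.}

\section{Solutions}

For $r=1$ the condition is empty, and for $r=2$ it is a single
equation. The first three subsections below concern parity invariant
models. In them $\cB$ splits into connections and frames, and each term
of the Lagrangian is odd in the frames. Consequently $\cR$ vanishes
unless an odd number of its arguments are frames.

\subsection{Bigravity}

Let $a=1\otimes\omega+u\otimes e+p\otimes\Omega+q\otimes f$. Denote by
$R$ and $\nabla$ the curvature and covariant derivative of $\omega$.
The general parity invariant Lagrangian for the graviton and one
Fierz--Pauli field is
\begin{align}
\cL_{\rm bi}={}&\frac1G\Big(e\cdot R+\frac\lambda6\,e\cdot e\times e\Big)
+f\cdot\nabla\Omega \nonumber\\
&+\frac12\,(e+Cf)\cdot\Omega\times\Omega
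+\frac16\,(3\mu^2e+Vf)\cdot f\times f , \label{bi}
\end{align}
with $\mu^2\ne0,\lambda$. Its algebra $\cB_{\rm bi}$ has
$\la1,u\ra=1/G$, $\la p,q\ra=1$ and
\begin{equation}
up=q,\quad uq=\mu^2p,\quad p^2=G+Cp,\quad pq=Gu+Cq,\quad
q^2=G\mu^2+Vp . \label{bialg}
\end{equation}
The only component of $Z$ is $Z(p,q;p,q)$. By parity
$\cR(p,q;p,q)=0$, $\theta_p(p,q)=0$ and $Q^{qq}=0$, so it vanishes.
Thus (\ref{bi}) is ghost-free for all $C$, $V$ and either sign of $G$.

The pure spin 2 vertices of \cite{Zin12} correspond to
$G=4\sigma\kappa_0{}^2$, $C=2\kappa_3$ and a particular $V$. The
relation obtained there by requiring a non-singular massless limit is
$C^2+4G=0$. It says that the algebra spanned by $1$ and $p$ contains a
nilpotent element, and it is not needed for the absence of the ghost.
For $C^2+4G>0$ this algebra is $\RR\oplus\RR$ and we recover
Zwei-Dreibein gravity \cite{ZDG,BHMRT14}. For $C^2+4G<0$ it is
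$\mathbb C$, and the two frames are complex conjugate.

\subsection{Multigravity}

Now take $N$ Einstein--Cartan terms with an arbitrary potential. The
Planck masses can be absorbed into the frames:
\begin{equation}
\cL=\sum_I e^I\cdot R(\omega^I)
+\frac16\,\beta_{IJK}\,e^I\cdot e^J\times e^K . \label{multi}
\end{equation}
Let $p_I$ and $q_I$ be the basis vectors multiplying $\omega^I$ and
$e^I$. Then $p_Ip_J=\delta_{IJ}p_I$, $p_Iq_J=\delta_{IJ}q_I$ and
$q_Iq_J=\sum_K\beta_{IJK}p_K$. Up to symmetries, the only non-zero
components of $\cR$ are
$$
\cR(q_I,q_J;p_L,q_K)=(\delta_{JL}-\delta_{IL})\,\beta_{IJK}.
$$
For $I\ne J$ let $\beta_{IJ}\in\RR^N$ be the vector with components
$\beta_{IJK}$, and join $I$ to $J$ by an edge if $\beta_{IJ}\ne0$. We
take this graph to be connected, since otherwise the model splits into
independent parts. As $r=2N-2$, the Theorem requires the tensors
$(\delta_J-\delta_I)\otimes\beta_{IJ}$ to span a space of dimension
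$N-1$.

For the edges of a spanning tree the vectors $\delta_J-\delta_I$ are
independent, so these edges already give $N-1$ independent tensors. For
any other edge, $\delta_J-\delta_I$ is the signed sum of such vectors
along the cycle which that edge closes. Its tensor lies in the span of
the tree tensors exactly when all vectors $\beta_{IJ}$ on the cycle are
proportional. Every cycle arises in this way from some spanning tree.
Hence the condition is that the $\beta_{IJ}$ be proportional within
each block of the graph, a block being a bridge or a maximal
2-connected subgraph.

Note that $\beta_{IJK}\ne0$ with distinct indices produces a triangle.
So a bridge $IJ$ carries only $\beta_{IIJ}$ and $\beta_{IJJ}$, and
these are unrestricted.

In a block with at least three vertices, write
$\beta_{IJK}=\gamma_{IJ}\zeta_K$ for its edges, and pick $K$ with
$\zeta_K\ne0$. Any edge $IJ$ of the block which does not contain $K$
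forms a triangle with $K$. This triangle lies in the block, and
\begin{equation}
\gamma_{IJ}\zeta_K=\gamma_{IK}\zeta_J=\gamma_{JK}\zeta_I\ne0 .
\label{tri}
\end{equation}
Every vertex of the block other than $K$ lies on such an edge. So
$\zeta$ is non-zero precisely on the vertices of the block. Letting $K$
run over these vertices, we see that the block is a complete graph. By
(\ref{tri}), $\gamma_{IJ}=\gamma\,\zeta_I\zeta_J$ with a single
constant $\gamma$. Conversely, such couplings obviously have the
required proportionality.

Thus {\it a model (\ref{multi}) with a regular vacuum is ghost-free if
and only if, up to cosmological terms, each block with three or more
vertices carries the potential $\frac\gamma6E\cdot E\times E$ with
$E=\sum\zeta_Ie^I$.} This is the structure found from a necessary
condition in $d=4$ in \cite{FH26}. In $d=3$ it is both necessary and
sufficient. It enlarges the list of \cite{ABM14b}, where terms with
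three different frames were excluded.

\subsection{Multiplets and new kinetic interactions}

Let us add to (\ref{bi}) an $O(N)$ vector of Fierz--Pauli fields
$(\Omega_\alpha,f_\alpha)$ with $N\ge2$. We take all fields to be
physical:
\begin{equation}
G>0,\qquad \mu^2>\max(0,\lambda),\qquad m^2>\max(0,\lambda).
\label{phys}
\end{equation}
The general Lagrangian invariant under parity and global $O(N)$ is
\begin{align}
\cL=\cL_{\rm bi}+\sum_\alpha\Big[&f_\alpha\cdot\nabla\Omega_\alpha
+\frac12\,(e+b_1f)\cdot\Omega_\alpha\times\Omega_\alpha \nonumber\\
&+b_2\,\Omega\cdot\Omega_\alpha\times f_\alpha
+\frac12\,(m^2e+b_3f)\cdot f_\alpha\times f_\alpha\Big]. \label{on}
\end{align}
The new basis vectors satisfy
$$
p_\alpha p_\beta=\delta_{\alpha\beta}(G+b_1p),\quad
p_\alpha q_\beta=\delta_{\alpha\beta}(Gu+b_2q),\quad
q_\alpha q_\beta=\delta_{\alpha\beta}(Gm^2+b_3p).
$$

\noindent{\bf Two different members of the multiplet.}
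The reflections in $O(N)$ force every $\theta_s$ to vanish on a pair of
vectors with labels $\alpha\ne\beta$. So $Z=0$ requires
$$
\cR(p_\alpha,p_\beta;p_\beta,q_\alpha)=G+b_1b_2=0,\qquad
\cR(p_\alpha,q_\beta;q_\beta,q_\alpha)=Gm^2+b_2b_3=0 .
$$
Without the singlet the $b_i$ are absent and there is no solution, in
agreement with \cite{RMOT14}. With it, the general solution is
\begin{equation}
b_2=\kappa,\qquad b_1=-\tau\kappa,\qquad b_3=m^2b_1,\qquad
G=\tau\kappa^2,\qquad \tau>0 . \label{b}
\end{equation}
In terms of
$$
\psi_{\alpha\pm}=\Omega_\alpha\pm mf_\alpha,\qquad
A_\pm=\omega+\kappa\Omega\pm m(e-\tau\kappa f)
$$
the Lagrangian becomes
\begin{equation}
\cL=\cL_{\rm bi}+\frac1{4m}\sum_{\alpha,\pm}\pm\,\psi_{\alpha\pm}\cdot
\big(d\psi_{\alpha\pm}+A_\pm\times\psi_{\alpha\pm}\big). \label{on2}
\end{equation}

\noindent{\bf Remaining conditions.}
Let $y$ be the basis vector multiplying one of the $2N$ fields
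$\psi_{\alpha\pm}$, and regard $A_\pm$ as linear functions on
$\cB_{\rm bi}$. Different $y$'s have zero product, while
$$
xy=A_\pm(x)\,y\quad(x\in\cB_{\rm bi}),\qquad
y^2=\la y,y\ra\,\big[Gu+b_2q\pm m(G+b_1p)\big].
$$
The Lagrangian (\ref{on2}) is even in each $\psi_{\alpha\pm}$
separately. So $\cR$ is block diagonal, with blocks
$\Lambda^2\cB_{\rm bi}$, $y\wedge y'$ and $\cB_{\rm bi}\wedge y$.

The first block has rank 2 by Subsection 3.1. The blocks $y\wedge y'$
vanish, because $\la y^2,y'^2\ra$ is a multiple of $G+b_1b_2$. On the
remaining $2N$ blocks
$$
\cR(x,y;x',y)=\la y,y\ra\,S(x,x'),\qquad
S(x,x')=A_\pm(x)A_\pm(x')-A_\pm(xx').
$$
Put $\nu=m^2-\lambda>0$. In the basis $u,p,q$ the products
(\ref{bialg}) give
$$
S=\begin{pmatrix}
\nu&\pm m\kappa(1+\tau)&-\kappa(m^2\tau+\mu^2)\\
\pm m\kappa(1+\tau)&\kappa^2(1-\tau)-C\kappa&\pm m\tau\kappa(C-2\kappa)\\
-\kappa(m^2\tau+\mu^2)&\pm m\tau\kappa(C-2\kappa)&
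\kappa^2\tau(m^2\tau-\mu^2)-V\kappa
\end{pmatrix}.
$$
Since $r=2+2N$, the model is ghost-free if and only if $S$ has rank
one. The conditions $\nu S_{22}=S_{12}{}^2$ and
$\nu S_{33}=S_{13}{}^2$ give
\begin{equation}
C=\kappa\Big[1-\tau-\frac{m^2(1+\tau)^2}{\nu}\Big],\qquad
V=\kappa\Big[\tau(m^2\tau-\mu^2)-\frac{(m^2\tau+\mu^2)^2}{\nu}\Big].
\label{CV}
\end{equation}
The last condition, $\nu S_{23}=S_{12}S_{13}$, then reduces to
\begin{equation}
m^2\tau^2+\nu\tau=\mu^2 . \label{tau}
\end{equation}
This equation has exactly one positive root.

Thus {\it for every $N\ge2$ and all $G,\lambda,\mu,m$ obeying
(\ref{phys}) there is exactly one ghost-free model (\ref{on}), up to
the sign of the singlet fields. It is given by (\ref{b}), (\ref{CV})
and (\ref{tau}).} For example, in flat space with $\mu^2=2m^2$ we have
$\tau=1$, $G=\kappa^2$, $C=-4\kappa$ and $V=-10m^2\kappa$.

The mechanism can be seen directly in the field equations. The
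multiplet drops out of the curvatures of $A_\pm$, which become
$$
dA_\pm+\frac12A_\pm\times A_\pm=\frac1{2\nu}E_\pm\times E_\pm ,
$$
where
$E_\pm=\nu e\pm m\kappa(1+\tau)\Omega-\kappa(m^2\tau+\mu^2)f$.
The integrability condition of
$d\psi_{\alpha\pm}+A_\pm\times\psi_{\alpha\pm}=0$ is therefore
$E_\pm\cdot\psi_{\alpha\pm}=0$. Each helicity is symmetric with respect
to its own frame, and this frame contains the connection-like field
$\Omega$.

For $N=2$ we obtain a complex massive spin 2 field with a conserved
$U(1)$ charge, coupled to gravity without a ghost. In Appendix B we
show that for $\mu\ne m$ these models are not multigravity written in
other variables.

\subsection{Arbitrary spectrum}

Now we drop parity and set $\lambda=1/\ell^2$. The idempotents
$P_\pm=(1\pm\ell u)/2$ split the massless sector into two $SO(1,2)$
Chern--Simons terms. Their levels
$$
c_\pm=\pm\la P_\pm,P_\pm\ra=\frac12\big(\ell\la1,u\ra\pm\la1,1\ra\big)
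$$
are the two central charges, up to a common positive factor (see
\cite{BMT19}).

Consider $n$ connections with a single volume term, a chiral analogue
of the interaction of \cite{HSM18}:
\begin{equation}
\cL=\sum_{i=1}^nk_i\Big(\frac12A_i\cdot dA_i
+\frac16A_i\cdot A_i\times A_i\Big)+\frac\gamma6\,E\cdot E\times E ,
\label{chir}
\end{equation}
where $E=\sum_i\alpha_iA_i$ and $\sum_i\alpha_i=0$. Here $\cB=\RR^n$
with $\la x,y\ra=\sum_ik_ix_iy_i$, and
$$
(xy)_i=x_iy_i+v_i\,\alpha(x)\alpha(y),\qquad
\alpha(x)=\sum_i\alpha_ix_i,\qquad v_i=\gamma\alpha_i/k_i .
$$
For $x\in\ker\alpha$ the operators $L_x$ are diagonal, so they commute.
If $\alpha(u)\ne0$, then $\cB=\RR u\oplus\ker\alpha$ and condition (c)
of the Theorem holds. It remains to arrange the spectrum.

Let $m_1,\dots,m_r$ be any distinct real numbers with $|m_s|>1/\ell$.
Together with $\pm1/\ell$ they mark $n$ points on the real line, which
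bound $n-1$ open intervals. Choose two distinct numbers $u_i$ in the
interval $(-1/\ell,1/\ell)$ and one in each of the other intervals.
Define $\alpha_i$, $v_i$ and $k_i$ by
$$
\frac{\prod_s(z-m_s)}{\prod_i(z-u_i)}=\sum_i\frac{\alpha_i}{z-u_i},
\qquad v_i=\lambda-u_i{}^2,\qquad k_i=\frac{\gamma\alpha_i}{v_i},
\qquad\gamma>0 .
$$
All these numbers are non-zero. Expansion at large $z$ gives
$\sum_i\alpha_i=0$ and $\alpha(u)=1$. Hence $u^2=\lambda$, and $u$
defines a vacuum.

Comparing residues and values at infinity, we find
$$
H(z)\equiv1-\sum_i\frac{\alpha_iv_i}{z-u_i}
=\frac{(z^2-\lambda)\prod_s(z-m_s)}{\prod_i(z-u_i)} .
$$
For each of the $n$ zeros $z$ of $H$, the vector $x_i=v_i/(z-u_i)$ has
$\alpha(x)=1$. It therefore satisfies
$$
Mx=zx,\qquad \la x,x\ra=\gamma H'(z).
$$
For $z=\pm1/\ell$ this vector is $\pm2P_\pm/\ell$. So the vacuum is
regular, its masses are the $m_s$, and
$c_\pm=\pm\gamma\ell^2H'(\pm1/\ell)/4$.

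At the largest zero $H'>0$. The sign of $H'$ is the same at
neighbouring zeros separated by one pole, and opposite at those
separated by two. Hence $zH'(z)>0$ at every zero. This is unitarity for
the massive modes and positivity for $c_\pm$.

Let $u'$ and $u''$ be the two central poles. With the other poles
fixed, $c_+/c_-$ is proportional to
$$
\frac{(1+\ell u')(1+\ell u'')}{(1-\ell u')(1-\ell u'')},
$$
so it takes every positive value. The constant $\gamma$ sets the common
scale.

Thus {\it any finite set of distinct $m_s$ with $|m_s|\ell>1$ and any
$c_\pm>0$ are realized by a ghost-free model (\ref{chir}) with a
unitary vacuum.} For $r=1$ this is the property for which Minimal
massive gravity was constructed \cite{MMG}.

\section*{Conclusion}

For Lagrangians of the form (\ref{lag}) the consistency problem is
decided by the cubic couplings alone. The associativity condition of
the massless case is replaced by ${\rm rank}\,\cR=r$, and the
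constraints then take the explicit form (\ref{con}). This condition
covers the known bigravity models and determines all ghost-free
multigravity potentials. It also allows arbitrary non-degenerate
unitary spectra with positive central charges, as well as continuous
symmetries acting on finitely many massive gravitons.

The results have definite limits. They concern the branch of solutions
that contains a regular vacuum, and other branches may behave
differently \cite{BDP13}. Partially massless points and interactions
involving the inverse frame are not covered. The $O(N)$ symmetry is
global, and we have not shown that it can be gauged. Finally, the
models of Subsection 3.3 use the splitting of a massive field into two
helicities, which is special to $d=3$. Whether they have an analogue in
$d=4$ is an open question.

\appendix

\section{On the number of degrees of freedom}

The formula ``dimension of phase space $={\rm rank}\,\cP$'' was
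obtained in \cite{BHMRT14} under assumptions on the secondary
constraints. Here we prove it in the two cases needed for the Theorem.

\medskip\noindent{\bf Conservation of the secondary constraints.}
Consider fields on the initial surface which satisfy $\phi=0$ and take
values in the part of $\Sigma$ where ${\rm rank}\,\cP=\rho$. The space
$K=\ker\cP$ contains ${\mathfrak g}(a)$, and
$\dim K/{\mathfrak g}(a)=n_2$.

For $\xi'\in K$ the variation of $I(\xi')$ does not involve
$\delta a_0$, so it is a conormal to $\cZ$. It vanishes only for
$\xi'\in{\mathfrak g}(a)$, because $dI$ has rank $3r$. These covectors
therefore span the differentials of the secondary constraints. The
brackets of the latter with the primary constraints along $K$ are thus
given by
\begin{equation}
B(\xi',\xi)=\Phi(\xi',D_1\xi,a_2,a_0)+\Phi(\xi',D_2\xi,a_0,a_1),
\qquad \xi,\xi'\in K . \label{B}
\end{equation}

This expression is algebraic in $\xi$. Indeed,
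$(a_0,a_1+ta_0,a_2)$ lies in $\Sigma$ for small $t$, so
$\cP+t\,\Phi(\,\cdot\,,\cdot\,,a_0,a_2)$ has rank at most $\rho$. The
term of order $t$ in its Schur complement gives
$\Phi(\xi',\xi,a_0,a_2)=0$ on $K$. In the same way
$\Phi(\xi',\xi,a_0,a_1)=0$. Hence $B(\xi',h\xi)=hB(\xi',\xi)$ for any
function $h$.

Suppose that $B$ has its maximal rank $n_2$, which is an open
condition. All constraints are then conserved exactly when the
multiplier lies in the six-dimensional right kernel of $B$, and the
Dirac algorithm ends. The six primary constraints along this kernel are
first class. Order the remaining constraints as primary ones transverse
to $K$, primary ones along $K$, and secondary ones. Their matrix of
brackets has the form
$$
\begin{pmatrix}\cP&0&*\\0&0&-B^T\\ *&B&*\end{pmatrix},
$$
where the blocks $\cP$ and $B$ are now invertible matrices. It is
inverted by back substitution, even though the starred entries may
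contain derivatives. So there are $\rho+2n_2$ second class constraints.
By (\ref{n2}), the dimension of the physical phase space per point is
$$
6n-12-(\rho+2n_2)=\rho .
$$
It remains to check the rank of $B$.

\medskip\noindent{\bf The vacuum.}
Let us evaluate (\ref{B}) on sections of $K_0$. Components in
$\cB_0\otimes\RR^{1,2}$ do not contribute, because $D_i$ preserves this
space. For $\xi=x\otimes{\sf n}$ we have
$$
D_i\xi=\partial_ix\otimes{\sf n}+x\otimes\bar\nabla_i{\sf n}
+Mx\otimes(\bar e_i\times{\sf n}).
$$
Take $\xi'=y\otimes{\sf n}$. By (\ref{vac}), a term $z\otimes w_i$ in
$D_i\xi$ contributes
$$
Q(y,z)\,({\sf n}\cdot\bar e_0)\,(w_1\cdot\bar e_2-w_2\cdot\bar e_1).
$$
The term with $\partial_ix$ gives zero because
${\sf n}\cdot\bar e_i=0$. The term with $\bar\nabla_i{\sf n}$ gives
zero because, in addition, the torsion vanishes. We are left with
\begin{equation}
B(y\otimes{\sf n},x\otimes{\sf n})=-2\,({\sf n}\cdot\bar e_0)\,
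({\sf n}\cdot{\sf n})\,\la y,M(M^2-\lambda)x\ra . \label{Bvac}
\end{equation}
This form on $U$ is non-degenerate for a regular vacuum and definite
for a unitary one.

\medskip\noindent{\bf The case $\rho=2r$.}
Here $K$ is a smooth bundle over $\Sigma$, including the vacuum. So $B$
depends continuously on the fields and their first spatial derivatives.
By (\ref{Bvac}) it has rank $r=n_2$ near the vacuum, and there are $r$
degrees of freedom.

\medskip\noindent{\bf The case $\rho>2r$ with a unitary vacuum.}
We first construct data of rank $\rho$. By (\ref{lin}) the map from
$\Sigma$ to the values of $a_2$ is a submersion at the vacuum, since
one row of a symmetric matrix is arbitrary. So $\Sigma$ has a convex
analytic chart $(a_2,w)$. Let $(a_*,w_*)$ be the displacement in this
chart from the vacuum value at the origin to a point of rank $\rho$.
Prescribe $w=\bar w({\bf x})+\epsilon w_*$ on the initial surface, and
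$a_2=\bar a_2+\epsilon a_*$ on the line $x^1=0$. The primary constraint
$$
\partial_1a_2=\partial_2\,a_1(a_2,w)-[a_1(a_2,w),a_2]
$$
is in Cauchy--Kovalevskaya form. It has a local solution, analytic in
$({\bf x},\epsilon)$, which is the vacuum at $\epsilon=0$. By
construction, some $\rho\times\rho$ minor of $\cP$ is not identically
zero on this family.

Take the $\rho$ rows of such a minor, and divide all their maximal
minors by the highest common power of $\epsilon$. At a generic point
${\bf x}$ the resulting Pl\"ucker coordinates do not all vanish at
$\epsilon=0$. Near such a point $\cP$ has rank $\rho$ for small
$\epsilon\ne0$, and its kernel $K({\bf x},\epsilon)$ extends
analytically to $\epsilon=0$. The limit satisfies
$$
{\mathfrak g}(\bar a)\subset K({\bf x},0)\subset K_0 .
$$

In an analytic basis of $K$ the matrix (\ref{B}) is analytic. At
$\epsilon=0$ it is the restriction of (\ref{Bvac}) to
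$K({\bf x},0)/{\mathfrak g}(\bar a)$. A definite form is non-degenerate
on every subspace, so $B$ has rank $n_2$ for small $\epsilon$. Its
right kernel tends to ${\mathfrak g}(\bar a)$. It therefore contains a
multiplier close to $\bar a_0$, for which the frame is invertible. Thus
the algorithm ends without further constraints, and around these data
there are $\rho/2\ge r+1$ degrees of freedom.

\section{On the inequivalence to multigravity}

In a parity invariant model with a unitary vacuum, choose connection
vectors $p_i\in U$ with $\la p_i,Mp_j\ra=\delta_{ij}$ and
$M^2p_i=m_i{}^2p_i$. Put $q_i=Mp_i$. The normalized modes are
$(p_i+q_i/m_i)/\sqrt2$, where $m_i$ takes both signs. With
$C_{i;jk}=\la q_i,p_jp_k\ra$ and $V_{ijk}=\la q_i,q_jq_k\ra$, their
couplings are
\begin{equation}
2\sqrt2\,c_{ijk}=\frac{C_{i;jk}}{m_i}+\frac{C_{j;ki}}{m_j}
+\frac{C_{k;ij}}{m_k}+\frac{V_{ijk}}{m_im_jm_k}. \label{cijk}
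\end{equation}

Take the spectrum of Subsection 3.3 with positive $\mu\ne m$, and label
the singlet by $0$. Let $c^{++}$, $c^{+-}$ and $c^{--}$ be the
$N\times N$ matrices which couple the mode $+\mu$ to two modes $\pm m$.
Their norms $\|c\|^2={\rm tr}\,cc^T$ do not depend on the choice of
normalized modes. For the model (\ref{on2}), formula (\ref{cijk}) gives
$$
c^{+-}=0,\qquad
\sqrt2\,c^{\pm\pm}_{\alpha\beta}
=\Big(\frac{b_1}{\mu}\pm\frac{b_2}{m}\Big)\delta_{\alpha\beta}.
$$
Since $b_1b_2=-G<0$, we have $\|c^{++}\|<\|c^{--}\|$.

Now consider multigravity (\ref{multi}) with the same spectrum, around
a vacuum with proportional invertible frames. Its connections form an
associative algebra, so $C_{i;jk}=\la u,p_i(p_jp_k)\ra$ is totally
symmetric. The condition $c^{+-}=0$ then means
$V_{0\alpha\beta}=m^2C_{0;\alpha\beta}$, and it implies
$$
\sqrt2\,c^{\pm\pm}_{\alpha\beta}
=\Big(\frac1\mu\pm\frac1m\Big)C_{0;\alpha\beta},\qquad
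\|c^{++}\|\ge\|c^{--}\| .
$$
Hence no linear change of fields relates the two theories.

For $\lambda=0$ and $\mu>2m$ the same is true of non-linear local
redefinitions, including those with derivatives, because the couplings
then determine decay rates. A massive mode has polarization
$\varepsilon_\mu\varepsilon^a$, where $\varepsilon$ is a complex null
vector orthogonal to its momentum. The tree amplitude is proportional
to
$$
c_{ijk}\,(\varepsilon_1\cdot\varepsilon_2\times\varepsilon_3)^2
=2\,c_{ijk}\,(\varepsilon_1\cdot\varepsilon_2)
(\varepsilon_2\cdot\varepsilon_3)(\varepsilon_3\cdot\varepsilon_1).
$$
In three dimensions two null vectors are orthogonal only if they are
proportional. This would make the corresponding real momenta parallel,
which does not happen above threshold. So the three partial widths of
the mode $+\mu$ are $\|c^{++}\|^2$, $\|c^{+-}\|^2$ and $\|c^{--}\|^2$,
multiplied by positive kinematical factors which are the same in both
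theories. By the inequalities above, no multigravity model reproduces
them.

\begin{thebibliography}{99}

\bibitem{BD72} D.~G.~Boulware, S.~Deser,
{\it Can gravitation have a finite range?},
Phys. Rev. D6 (1972) 3368.

\bibitem{Zin12} Yu.~M.~Zinoviev,
{\it On massive gravity and bigravity in three dimensions},
arXiv:1205.6892.

\bibitem{BHT09} E.~A.~Bergshoeff, O.~Hohm, P.~K.~Townsend,
{\it Massive gravity in three dimensions}, arXiv:0901.1766.

\bibitem{ZDG} E.~A.~Bergshoeff, S.~de Haan, O.~Hohm, W.~Merbis,
P.~K.~Townsend, {\it Zwei-Dreibein gravity}, arXiv:1307.2774.

\bibitem{BDP13} M.~Ba\~nados, C.~Deffayet, M.~Pino,
{\it The Boulware-Deser mode in 3D first-order massive gravity},
arXiv:1310.3249.

\bibitem{MMG} E.~Bergshoeff, O.~Hohm, W.~Merbis, A.~J.~Routh,
P.~K.~Townsend, {\it Minimal massive 3D gravity}, arXiv:1404.2867.

\bibitem{ABM14a} H.~R.~Afshar, E.~A.~Bergshoeff, W.~Merbis,
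{\it Extended massive gravity in three dimensions}, arXiv:1405.6213.

\bibitem{OPZ19} M.~Ozkan, Y.~Pang, U.~Zorba,
{\it Unitary extension of exotic massive 3D gravity from bigravity},
Phys. Rev. Lett. 123 (2019) 031303.

\bibitem{DOS26} B.~Dedeo\u{g}lu, M.~Ozkan, \"O.~Sar{\i}o\u{g}lu,
{\it Chern-Simons-like formulation of 3D MMG-like massive gravity
models}, arXiv:2601.03936.

\bibitem{CDHR26} M.~Cvitan, N.~S.~Deger, J.~Hammoud, J.~Rosseel,
{\it Third-way extensions of 3D topologically massive and general
massive gravities}, arXiv:2612.18484.

\bibitem{HRTZ12} O.~Hohm, A.~Routh, P.~K.~Townsend, B.~Zhang,
{\it On the Hamiltonian form of 3D massive gravity}, arXiv:1208.0038.

\bibitem{BHMRT14} E.~Bergshoeff, O.~Hohm, W.~Merbis, A.~J.~Routh,
P.~K.~Townsend, {\it Chern-Simons-like gravity theories},
arXiv:1402.1688.

\bibitem{ABM14b} H.~R.~Afshar, E.~A.~Bergshoeff, W.~Merbis,
{\it Interacting spin-2 fields in three dimensions}, arXiv:1410.6164.

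\bibitem{FH26} J.~Flinckman, S.~F.~Hassan,
{\it On the uniqueness of ghost-free multi-gravity -- II: Constraining
antisymmetrised multi spin-2 interactions}, arXiv:2604.07625.

\bibitem{HR12} K.~Hinterbichler, R.~A.~Rosen,
{\it Interacting spin-2 fields}, arXiv:1203.5783.

\bibitem{HSM18} S.~F.~Hassan, A.~Schmidt-May,
{\it Interactions of multiple spin-2 fields beyond pairwise couplings},
arXiv:1804.09723.

\bibitem{RMT15} C.~de Rham, A.~Matas, A.~J.~Tolley,
{\it New kinetic terms for massive gravity and multi-gravity: a no-go
in vielbein form}, arXiv:1505.00831.

\bibitem{RMOT14} C.~de Rham, A.~Matas, N.~Ondo, A.~J.~Tolley,
{\it Interactions of charged spin-2 fields}, arXiv:1410.5422.

\bibitem{Wald87} R.~M.~Wald,
{\it A new type of gauge invariance for a collection of massless spin-2
fields. II. Geometrical interpretation},
Class. Quant. Grav. 4 (1987) 1279.

\bibitem{BDGH00} N.~Boulanger, T.~Damour, L.~Gualtieri, M.~Henneaux,
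{\it Inconsistency of interacting, multi-graviton theories},
arXiv:hep-th/0007220.

\bibitem{BMT19} E.~A.~Bergshoeff, W.~Merbis, P.~K.~Townsend,
{\it On asymptotic charges in 3D gravity}, arXiv:1909.11743.

\end{thebibliography}

\end{document}
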